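\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\heat}{(\partial_t-\Delta)}

\title[3d Ricci flows with non-negative Ricci curvature]{A short construction of 3d Ricci flows with non-negative Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lai proved that every complete Riemannian 3-manifold with non-negative Ricci curvature is the initial condition of a smooth, possibly incomplete, Ricci flow with non-negative Ricci curvature, which either exists forever or blows up at every point at once. We give a short proof, in which the flow is obtained directly as a limit of Perelman's Ricci flows with surgery on closed manifolds. Singular Ricci flows, their heat kernels and their compactness theory are not needed.
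\end{abstract}

\maketitle

\section{Introduction and main results}

The Ricci flow can be started from any closed manifold, by Hamilton \cite{Ham82}, and from any complete manifold of bounded curvature, by Shi \cite{Shi}. For unbounded curvature, existence theorems usually assume a lower curvature bound. Cabezas-Rivas and Wilking \cite{CW} treated non-negative complex sectional curvature. In dimension three, Hochard \cite{Hoc} and Simon and Topping \cite{ST} treated manifolds whose Ricci curvature is bounded below and whose unit balls have volume bounded below. The volume assumption cannot simply be dropped, as predicted by Topping \cite{Top20} and recently proved by Peachey \cite{Pea}. It is conjectured to be unnecessary when $\Ric\ge0$, see \cite{Top20}. In this direction, Lai proved the following theorem, in which the metrics $g(t)$, $t>0$, are not claimed to be complete.

\begin{theorem}[{\cite[Theorem 1.3]{Lai}}]\label{t: main}
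Every complete connected Riemannian 3-manifold $(M,g)$ with $\Ric\ge0$ carries a smooth Ricci flow $g(t)$, $t\in[0,T)$, $0<T\le\infty$, such that $g(0)=g$ and $\Ric(g(t))\ge0$, and such that either $T=\infty$ or $\limsup_{t\nearrow T}|\Rm|(x,t)=\infty$ at every $x\in M$.
\end{theorem}

Lai approximates $M$ by closed manifolds and evolves them by the singular Ricci flow of Kleiner and Lott \cite{KL17}. She constructs a conjugate heat kernel on singular flows and proves that it decays near singularities, using Brendle's classification of $\kappa$-solutions \cite{Bre}. From this she derives a Harnack inequality and a pseudolocality theorem. A compactness theory then yields a \emph{generalized singular Ricci flow} starting from $M$, which is finally shown to be non-singular. Building on this work, Chau and Martens \cite{CM} proved that the flow is complete under an additional volume assumption.

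The purpose of this paper is to prove Theorem \ref{t: main} without these constructions. We evolve the closed approximations by Ricci flow with surgery, and show that every compact subset of $M$ eventually avoids the surgeries on a fixed time interval. The limit is then taken on $M$ itself, by the Arzel\`a--Ascoli theorem. From surgery theory we quote Perelman's existence theorem and his local estimate \cite[5.1, 6.3]{Per2}. These are deep results, but they involve no sign of the Ricci curvature, and both also underlie \cite{Lai}. No result of \cite{Lai} is used, and we do not reprove the existence of generalized singular Ricci flows.

The simplification has four sources.
\begin{enumerate}
\item Pseudolocality follows from an explicit barrier on a shrinking ball, with Perelman's estimate supplying the boundary condition (Lemma \ref{l: pseudo}). This replaces the heat kernel theory.
\item The blow-up statement is proved with the classical parabolic Harnack inequality in place of reduced volume (Lemma \ref{l: worldline}).
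\item Almost non-negativity of the Ricci curvature is obtained in one step, from a quantity that vanishes in the surgery regions (Lemma \ref{l: Ricci}).
\item High curvature is excluded by a volume comparison inside a single smooth time-slice, so that no singular limit space appears (Proposition \ref{p: bound}).
\end{enumerate}

Several ideas are due to others. The plan of flowing closed approximations through their singularities, and of playing Bishop--Gromov comparison against thin necks, is Lai's \cite[\S8]{Lai}. The last step of Lemma \ref{l: worldline} also follows an argument of hers \cite[\S4]{Lai}. The localized maximum principle for the combinations $R+a\Ric$ comes from Chen \cite{Chen} and Chen, Xu and Zhang \cite{CXZ}, who increase $a$ in small steps. Lemma \ref{l: pseudo} is in the spirit of the local estimates for smooth flows in \cite{Chen,Hoc,LT,ST}.

Section \ref{s: prelim} states the quoted results. Section \ref{s: local} contains the two estimates that do not use $\Ric\ge0$. Section \ref{s: Ricci} contains the two that do, and ends with the proof of Theorem \ref{t: main}.

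\section{Preliminary}\label{s: prelim}

We first recall what we need about Ricci flow with surgery and about distances. Unless stated otherwise, $C$ denotes a universal constant that may change from line to line.

\subsection{Ricci flow with surgery}

We use Ricci flow with $(r,\delta)$-cutoff in the form of \cite[\S73]{KL}, where surgery removes only regions of large curvature. The accuracy $\epsilon$ of canonical neighborhoods is a small constant, fixed throughout.

The time-slices $\M_t$ of such a flow $\M$ are closed oriented 3-manifolds, possibly disconnected or empty. The surgery times form a discrete set, and all other times are called \emph{regular}. At a surgery time, $\M_t$ denotes the slice after surgery. Thus $\M$ is a smooth compact Ricci flow on each interval $[t_j,t_{j+1})$ between surgery times.

A subset of $\M_s$ \emph{survives until $t$}, where $t$ may be earlier or later than $s$, if the worldlines of its points extend to time $t$ and cross every surgery in the interior of the retained part. This is an open condition, and the flow is smooth near such worldlines. Points on one worldline are denoted by the same letter. We write $d_t$ and $B_t$ for distances and balls in $\M_t$.

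\begin{defn}[Good point]
Let $t$ be a regular time and $2r^2<t$. A point $x\in\M_t$ is \emph{$A$-good at scale $r$} if $B_t(x,r)$ survives until $t-r^2$, $|\Rm|\le r^{-2}$ on $B_t(x,r)\times[t-r^2,t]$, and $\vol B_t(x,r)\ge A^{-1}r^3$.
\end{defn}

\begin{theorem}[Perelman]\label{t: Perelman}
There are positive functions $K_0(\eta)$, $K_1(A)$, $K_2(A)$ and $\bar r(A)\le\frac1{10}$ with the following property. For every $\Lambda\ge1$, every closed oriented Riemannian 3-manifold is the initial slice of a Ricci flow with surgery $\M$ on $[0,\infty)$ such that:
\begin{enumerate}
\item[(P1)] For all $\eta,t>0$, the sectional curvature of $\M_t$ is at least $-\max\{\eta R,K_0(\eta)/t\}$.
\item[(P2)] Let $t$ be a surgery time. A worldline defined just before $t$, along which $\liminf_{s\nearrow t}R<\Lambda/t$, survives until $t$. Every point of $\M_t$ with $R<\Lambda/t$, and every minimizing geodesic between two such points, survives until some earlier time.
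\item[(P3)] Let $A\le\Lambda$ be a positive integer, and let $x\in\M_t$ be $A$-good at scale $r$. Then
\begin{enumerate}
\item[(a)] every point of $B_t(x,Ar)$ with $R\ge K_1(A)r^{-2}$ has a canonical neighborhood;
\item[(b)] if $r\le\bar r(A)\sqrt t$, then $R\le K_2(A)r^{-2}$ on $B_t(x,Ar)$.
\end{enumerate}
\end{enumerate}
\end{theorem}

We call such an $\M$ a \emph{$\Lambda$-flow}. Here is how the statement is read off from the sources. It is scale invariant, so the initial metric may be taken normalized. The flow then exists for every sufficiently small non-increasing cutoff function $\delta(t)$, by \cite[5.1]{Per2}, \cite[Proposition 77.2]{KL}. It satisfies the Hamilton--Ivey pinching, which gives (P1). Property (P3) is \cite[6.3(b),(c)]{Per2}, \cite[Proposition 85.1]{KL}. It requires only that $\delta(t)<\bar\delta_A(2t)$ for certain positive functions $\bar\delta_A$, and we impose this for the finitely many $A\le\Lambda$.

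Property (P2) comes from the definition of the surgery. Surgery times have a universal positive lower bound. On the removed parts, on the added caps, and on the halves of $\delta$-necks to which the caps are attached, we have $R\ge C^{-1}\delta^{-2}$, which exceeds $\Lambda/t$ for small $\delta$. A geodesic with ends in $\{R<\Lambda/t\}$ that meets a cap must cross such a half-neck twice, so it is not minimizing.

By (P1) there is a universal constant $C_1$ such that every $\Lambda$-flow satisfies
\begin{equation}\label{e: pinching}
|\Rm|\le C_1(R+C_1/t).
\end{equation}

A canonical neighborhood of $y$ is a closed component, an $\epsilon$-cap around $y$, or the final slice of a strong $\epsilon$-neck centered at $y$. On it, $R$ takes values in $[C_0^{-1}R(y),C_0R(y)]$, where $C_0$ is universal \cite[Definition 69.1]{KL}. We use only the following standard consequence. Write $\rho=R^{-1/2}$.

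\begin{lem}[Necks along a geodesic]\label{l: neck}
Let $t$ be regular, let $\gamma$ be a minimizing geodesic in $\M_t$, and let $y\in\gamma$ have a canonical neighborhood. Suppose $R\notin[C_0^{-1}R(y),C_0R(y)]$ at both ends of $\gamma$. Then:
\begin{enumerate}
\item[(N1)] $|\nabla\rho|(y)\le10^{-3}$, and every point of $B_t(y,100\rho(y))$ has $R\le2R(y)$ and lies within $5\rho(y)$ of $\gamma$;
\item[(N2)] $\vol B_t(y,\rho(y))\ge2\rho(y)^3$ and $\vol B_t(y,100\rho(y))\le10^4\rho(y)^3$;
\item[(N3)] $y$ is $1$-good at scale $\rho(y)/10$.
\end{enumerate}
\end{lem}

\begin{proof}
The geodesic leaves the canonical neighborhood on both sides of $y$. It cannot leave twice through the same end, since it could then be shortened along a cross-section. So the neighborhood is a strong neck, which $\gamma$ crosses from end to end. The assertions hold with room to spare on the shrinking round cylinder with final scalar curvature $1$, whose final cross-sections have diameter $\pi\sqrt2$ and area $8\pi$.
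\end{proof}

\subsection{Distance distortion estimates}

Let $x$ be a worldline in a $\Lambda$-flow and put $d=d_t(x,\cdot)$.
\begin{enumerate}
\item[(D1)] If $|\Rm|\le k$ along a minimizing geodesic of $\M_t$, then the time derivative of its length is at least $-C\sqrt k$ \cite[\S17]{Ham95}.
\item[(D2)] If $|\Rm|\le r^{-2}$ on $B_t(x,r)$, then $\heat d\ge-C_2/\min\{d,r\}$ where $0<d<\infty$, with $C_2$ universal \cite[Lemma 8.3(a)]{Per1}. Hence $\heat d^2\ge-C(1+d/r)$ where $d<\infty$. At cut points, $d$ is to be replaced by a smooth upper barrier.
\item[(D3)] Suppose $|\Rm|\le k(t)$ on $B_t(x,r)$ for all $t$ in an interval $I$, where $Ctk(t)\le\Lambda$. Put $E=\exp(C\int_Ik)$. Then for each $s\in I$, the ball $B_s(x,r/E)$ survives throughout $I$ and stays in $B_t(x,r)$, and lengths in it change by at most the factor $E$.
\end{enumerate}
For (D3), integrate $\partial_tg=-2\Ric$ along the radial geodesics of $B_s(x,r/E)$. They remain shorter than $r$, and by (P2) they survive every surgery.

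\section{Pseudolocality for Ricci flow with surgery}\label{s: local}

In this section we show that the curvature near a point stays bounded for a definite time, and that afterwards it stays bounded for as long as the scalar curvature at the point itself does.

\begin{lem}[Pseudolocality]\label{l: pseudo}
There are universal constants $\tau,\Lambda_0>0$ with the following property. Let $\M$ be a $\Lambda$-flow with $\Lambda\ge\Lambda_0$, and let $x\in\M_0$. Suppose $|\Rm|(y,0)\le1$ and $\vol B_0(y,r)\ge r^3$ for all $y\in B_0(x,2)$ and $r\le1$. Then $x$ survives until $\tau$, and $|\Rm|\le4$ on $B_t(x,\frac12)$ for all $t\in[0,\tau]$.
\end{lem}

\begin{proof}
Put $c=\bar r(100)$. By (P3b) and \eqref{e: pinching} there is a universal $K>1$ such that
\begin{equation}\label{e: spread}
z\in\M_t\text{ is $100$-good at scale }c\sqrt t\quad\Longrightarrow\quad|\Rm|\le K/t\ \text{ on }B_t(z,100c\sqrt t).
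\end{equation}
Define $\beta>0$ by $Ke^{-\beta c}=1$. Let $C_3$ be a constant with $\heat|\Rm|\le C_3|\Rm|^2$ where $\Rm\ne0$. With $d=d_t(x,\cdot)$, set
\[
\xi=\frac{1-d^2}{\sqrt t}-L,\qquad w=\frac Kte^{-\beta\xi},\qquad b=2+20C_3t,\qquad D_t=\{\xi\ge0\}\subset\M_t.
\]
We will take $L$ large in terms of $K$ and $\beta$, and then $\tau$ small. In particular, $(L+1)\sqrt\tau\le\frac14$, and $b\le3\le K/t$ for $t\le\tau$. We claim that for $t\in(0,\tau]$ the point $x$ survives until $t$ and
\begin{equation}\label{e: barrier}
|\Rm|<b+w\quad\text{on the closed ball }D_t.
\end{equation}
This proves the lemma: on $B_t(x,\frac12)$ we have $\xi\ge1/(2\sqrt t)$, so $w\le1$ there if $\tau$ is small.

The claim holds for small $t$ by continuity. Let $t_1\le\tau$ be maximal such that it holds on $(0,t_1)$. For $t<t_1$ we have $|\Rm|\le2K/t$ on $D_t$. If $\Lambda_0$ is large, (P2) then shows that the flow is smooth in a spacetime neighborhood of $D_t$.

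\smallskip
\emph{Step 1: the balls $D_t$ are nested, and the metric on them changes little.}
Let $t<t_1$, and follow a point $y\in D_t$ backwards in time. While $y\in D_s$, (D1) gives $\partial_sd^2\ge-C\sqrt{K/s}\ge-L/(4\sqrt s)$ in the sense of backward difference quotients. That is, $\partial_s(\sqrt s\,\xi)\le-L/(4\sqrt s)$. So $y$ never leaves $D_s$, and integration gives
\begin{equation}\label{e: nested}
\xi(y,s)\ge\xi(y,t)+\tfrac L2\big(\sqrt{t/s}-1\big),\qquad0<s\le t.
\end{equation}
Inserting this in \eqref{e: barrier} and substituting $u=\sqrt{t/s}$, we get
\[
\int_0^t|\Rm|(y,s)\,ds\le3\tau+2K\int_1^\infty e^{-\beta L(u-1)/2}\,\frac{du}u\le3\tau+\frac{4K}{\beta L}.
\]
The right side is as small as we wish. So the $D_t$ form a decreasing family of compact subsets of $B_0(x,2)$, and $\frac14g(0)\le g(t)\le4g(0)$ on $D_t$.

\smallskip
\emph{Step 2: if $t<t_1$ is regular and $0\le\xi(y,t)\le1$, then $|\Rm|(y,t)\le K/t$.}
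Here $d_t(x,y)\ge\frac34$. Put $r=c\sqrt t$, and let $z$ be the point at distance $2r$ from $y$ on a minimizing geodesic from $x$ to $y$. On $B_t(z,r)$ we have $d^2\le(d_t(x,y)-r)^2\le d_t(x,y)^2-r$, so $\xi\ge c$. By \eqref{e: nested} this persists at earlier times. Hence $|\Rm|\le3+1/s\le r^{-2}$ on $B_t(z,r)$ at all times $s\in[t-r^2,t]$. By Step 1, $B_t(z,r)$ contains $B_0(z,r/2)$ and has volume at least $r^3/64$. So \eqref{e: spread} applies at $z$.

\smallskip
\emph{Step 3: \eqref{e: barrier} holds at $t_1$.}
By (P2), the compact set $\bigcap_{t<t_1}D_t$ survives until $t_1$, so a neighborhood of it survives slightly longer. Every neighborhood of this set contains $D_t$ for $t<t_1$ close to $t_1$. It follows that $\xi$ is continuous near this set across time $t_1$, and that the set equals $D_{t_1}$. So $|\Rm|\le b+w$ on $D_{t_1}$. Where $\xi=0$ the inequality is strict, by Step 2.

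Suppose equality holds at a point where $\xi>0$. By (D2) with $r=\sqrt{t/(2K)}$, at that point
\[
\heat\xi=-\frac{\xi+L}{2t}-\frac{\heat d^2}{\sqrt t}\le\frac{C\sqrt K-L/2}t,\qquad|\nabla\xi|^2\le\frac4t.
\]
Therefore, for $L$ large,
\[
\heat w\ge\frac wt\Big(\frac{\beta L}2-C\beta\sqrt K-4\beta^2-1\Big)\ge2C_3K\frac wt\ge2C_3w^2.
\]
Since $b'>2C_3b^2$, we obtain $\heat(b+w)>C_3(b+w)^2\ge\heat|\Rm|$. This is impossible at a first interior point of contact. The argument also covers cut points, because $w$ is increasing in $d$.

So \eqref{e: barrier} holds at $t_1$, and hence slightly beyond. Thus $t_1=\tau$.
\end{proof}

Now let $(M,g)$ be a complete connected oriented 3-manifold, and fix $p\in M$. For each $i\in\mathbb N$, double a compact smooth domain whose interior contains $\overline{B_g(p,i)}$, and give the double any metric that agrees with $g$ on this ball. If $M$ is compact, use $M$ itself. Let $\M^i$ be an $i$-flow starting from the resulting closed manifold. Each compact subset of $M$ is regarded as a subset of $\M^i_0$ for large $i$. Everything below applies equally to any subsequence of the $\M^i$.

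\begin{defn}[Controlled point]
A point $x\in M$ is \emph{controlled until $T\in(0,\infty)$} if there is $r>0$ such that, for all large $i$, $x$ survives until $T$ in $\M^i$ and $|\Rm|\le r^{-2}$ on $B_t(x,r)$ for all $t\in[0,T]$.
\end{defn}

Lemma \ref{l: pseudo} applies at any point of $M$ after rescaling. With (D3) and a finite covering, this gives:

\begin{cor}\label{c: short}
Every point of $M$ is controlled until some positive time. For every compact $Z\subset M$ there are $\tau,K>0$ such that, for all large $i$, $Z$ survives until $\tau$ in $\M^i$ and $|\Rm|\le K$ on $Z\times[0,\tau]$.
\end{cor}

The next lemma is needed only for the blow-up statement in Theorem \ref{t: main}.

\begin{lem}[Control from one worldline]\label{l: worldline}
Given $x\in M$ and $Q,T_0>0$, there is $r>0$ such that the following holds for all large $i$. If $x$ survives until $t_*\le T_0$ in $\M^i$ and $R(x,t)\le Q$ for $t\le t_*$, then $|\Rm|\le r^{-2}$ on $B_t(x,r)$ for all $t\le t_*$.
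\end{lem}

\begin{proof}
Otherwise the assertion fails for a sequence of pairs $(r,i)$ with $r\to0$ and $ir^2\to\infty$. In this proof, constants are allowed to depend on anything except the term of this sequence. Since $ir^2\to\infty$, we may use (P2) and (D3) wherever $|\Rm|\le Cr^{-2}$. Let $t_1\le t_*$ be the infimum of the times at which the conclusion fails. By Corollary \ref{c: short}, $x$ is controlled until some time $2\tau>0$, so we may assume $t_1\ge2\tau$.

We first show that the flow does not collapse at $x$ at scale $r$. For $t\ge\tau/2$, \eqref{e: pinching} shows that $u=R+2C_1/\tau+1$ is positive and that $|\Rm|\le C_1u$. So on $B_t(x,r)$, for $t\in[\tau/2,t_1)$,
\[
\heat u=2|\Ric|^2=Vu,\qquad0\le V\le Cr^{-2}.
\]
Fix $t\in[\tau,t_1)$. By (D3), this region contains $B_t(x,cr)\times[t-r^2,t]$ for a small constant $c>0$. Pull the equation back by the exponential map of $g(t)$ at $x$, and rescale by $r^{-2}$. By Shi's estimates, on a smaller cylinder of fixed size we obtain a uniformly parabolic linear equation with bounded coefficients. The Harnack inequality \cite{AS} gives constants $\theta\in(0,c)$ and $C$ such that
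\[
u(\cdot,t-\theta r^2)\le Cu(x,t)\le C\quad\text{on }B_{t-\theta r^2}(x,\theta r).
\]
Together with the control until $2\tau$, this bounds $|\Rm|$ on $B_t(x,\theta r)$ by $C$ for all $t<t_1-\theta r^2$. For the remaining times $t<t_1$ we have the bound $r^{-2}$. The integral of these bounds over $[0,t_1)$ is at most $C$. By (D3), a ball $B_0(x,r/C)$ stays in $B_t(x,\theta r)$, with a metric uniformly equivalent to $g$. Hence $x$ is $A$-good at scale $cr$ at all regular times in $[\tau,t_1)$, for a fixed integer $A\ge10/c$.

Now (P3b) and \eqref{e: pinching} give $|\Rm|\le Cr^{-2}$ on $B_t(x,10r)$ for all regular $t\in[\tau,t_1)$, and at the surgery times in this interval by continuity from the right. By (D3) and (P2), for a small constant $\theta'>0$ the flow is defined on $B_{t_1}(x,4r)\times[t_1-\theta'r^2,t_1]$ and satisfies the same bound there. By the choice of $t_1$, we have $|\Rm|\ge r^{-2}$ somewhere in $\overline{B_{t_1}(x,r)}$.

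Rescale by $r^{-2}$ and shift $t_1$ to $0$. By the curvature and volume bounds, a subsequence converges smoothly to a non-flat Ricci flow on $B(x_\infty,3)\times(-\theta',0]$. The limit satisfies $|\Rm|\le C_1R$ by \eqref{e: pinching}, and $R(x_\infty,0)=0$ because $R(x,t_1)\le Q$. The strong maximum principle forces $R\equiv0$. So the limit is flat, a contradiction.
\end{proof}

\section{Ricci flows with non-negative Ricci curvature}\label{s: Ricci}

We keep the flows $\M^i$ and now assume $\Ric\ge0$ on $M$. We show that control at one point spreads to all of $M$ with no loss of time, and then deduce Theorem \ref{t: main}.

\begin{lem}[Almost non-negative Ricci curvature]\label{l: Ricci}
Let $x$ be controlled until $T$, and let $A>0$ and $m\in\mathbb N$. For all large $i$, we have $m\Ric\ge-(R+1)$ on $B_t(x,A)\subset\M^i_t$ for all $t\in[0,T]$.
\end{lem}

\begin{proof}
Let $\lambda\le\mu\le\nu$ be the eigenvalues of $\Ric$, and define
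\[
u=\max_{0\le a\le2m}\psi(a)(-R-a\lambda),\qquad\psi(a)=\Big(1-\frac a{2m}\Big)^{2m}.
\]
Then $u$ is continuous and non-negative. By (P1) with $\eta=1/(4m)$, for large $i$,
\begin{equation}\label{e: vanish}
u=0\quad\text{wherever }R\ge i/t.
\end{equation}
We claim that, in the barrier sense,
\begin{equation}\label{e: u}
\heat u\le-\tfrac23u^2\quad\text{wherever }u>0.
\end{equation}

At such a point, fix a maximizing $a$, so that $a<2m$, and a unit eigenvector $v$ for $\lambda$. Extend $v$ by radial parallel transport in space and by $\partial_tv=\Ric(v)$ in time. Put $f=-R-a\Ric(v,v)$. Then $\psi(a)f$ is a smooth lower barrier for $u$, and $f\ge u$ at the given point. The evolution equations in dimension three \cite{Ham82} give, at this point,
\begin{align*}
-\heat f&=2|\Ric|^2+a\big(\lambda(\mu+\nu)+(\mu-\nu)^2\big)\\
&\ge2\lambda^2+(\mu+\nu)(\mu+\nu+a\lambda).
\end{align*}
If $a=0$, the first line is at least $\frac23R^2=\frac23f^2$. If $a>0$, differentiating in $a$ at the maximum gives $-\lambda=-(\psi'/\psi)f\ge f>0$. Then $\mu+\nu+a\lambda=-\lambda-f\ge0$, and so also $\mu+\nu\ge0$. The second line is therefore at least $2f^2$. In both cases \eqref{e: u} follows, since $\psi(a)f^2\ge u^2$.

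Next we localize. Let $r$ be the radius in the definition of control. Choose a smooth non-increasing $\varphi$ with $\varphi=1$ on $(-\infty,1]$, $\varphi=0$ on $[2,\infty)$, and $|\varphi''|+2\varphi'^2/\varphi\le C$. For $D>A+r+C_2T/r$, put
\[
\chi=\varphi\Big(\frac{d_t(x,\cdot)+C_2t/r}D\Big),\qquad F=\chi u.
\]
For large $i$ we have $F=0$ at time $0$, because $\Ric\ge0$ on $B_0(x,2D)$. Suppose that on a compact time interval without surgeries after its start, $F$ attains a positive maximum at a time later than the start. There $\nabla F=0$, and (D2) and \eqref{e: u} give
\[
0\le\heat F\le-\tfrac23\chi u^2+\frac{|\varphi''|+2\varphi'^2/\varphi}{D^2}\,u,
\]
so that $F\le CD^{-2}$.

The maximum of $F$ also cannot jump upwards at a surgery time $t\le T$. Indeed, suppose $F(y,t)>0$. For large $i$, both $x$ and $y$ have $R<i/t$, by the control at $x$ and by \eqref{e: vanish}. By (P2), a minimizing geodesic between them survives until an earlier time. Hence $\limsup_{s\nearrow t}d_s(x,y)\le d_t(x,y)$, and so $F(y,t)\le\liminf_{s\nearrow t}F(y,s)$.

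Thus $F\le CD^{-2}$ on $[0,T]$. On $B_t(x,A)$ we have $\chi=1$, so taking $a=m$ gives $4^{-m}(-R-m\lambda)\le CD^{-2}$. Now choose $D$ large.
\end{proof}

The lemma gives a useful lower bound on $\Ric$ only where $R$ is not too large. In the next proof, the necks confine the relevant geodesics to that region.

\begin{prop}[Bounded curvature at bounded distance]\label{p: bound}
Let $x$ be controlled until $T$, and let $A>0$ and $\tau\in(0,T)$. There is $K$ such that, for all large $i$, $R\le K$ on $B_t(x,A)\subset\M^i_t$ at all regular times $t\in[\tau,T]$.
\end{prop}

\begin{proof}
Throughout, $i$ is large and $t\in[\tau,T]$ is regular. By (D3), $x$ is $A_0$-good at scale $r_0$ at time $t$, with $A_0$ and $r_0$ independent of $i$ and $t$. We may take $A_0r_0\ge A$. So by (P3a) there is $q\in(0,10^{-2})$, independent of $i$ and $t$, such that $R(x,t)<C_0^{-1}q^{-2}$ and every point of $B_t(x,A)$ with $R\ge q^{-2}$ has a canonical neighborhood. Choose an integer $A_1$, and then $s_0$ and $h>0$, with
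\begin{equation}\label{e: constants}
A_1>\frac{2000\sinh A}q,\qquad s_0=\min\{q,\bar r(A_1)\sqrt\tau\},\qquad h<\min\Big\{\frac{s_0}{30},\frac{s_0}{A_1\sqrt{K_2(A_1)}}\Big\}.
\end{equation}
By Lemma \ref{l: Ricci}, for large $i$,
\begin{equation}\label{e: Ric}
\Ric\ge-2\quad\text{on }B_t(x,A+1)\cap\{R\le2h^{-2}\}.
\end{equation}
We show that $K=C_0h^{-2}$ works.

Suppose $R>C_0h^{-2}$ at some point of $B_t(x,A)$, and let $\gamma$ be a minimizing geodesic from that point to $x$. It has a subsegment along which $\rho=R^{-1/2}$ goes from $h$ to $q$ while staying in $[h,q]$. Parametrize $\gamma$ by arc length so that this subsegment is $\gamma([0,b])$, and write $y=\gamma(0)$ and $\rho(s)=\rho(\gamma(s))$. Lemma \ref{l: neck} applies at every point of the subsegment. In particular $|\rho'|\le10^{-3}$, so
\begin{equation}\label{e: slope}
500q\le b<A,\qquad\text{and}\qquad25\rho(s)<s\ \text{ for }s\in[30h,b].
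\end{equation}
Let $W=B_t(\gamma(b-q),q)$. By (N2), $\vol W\ge q^3$.

\smallskip
\emph{Step 1: minimizing geodesics from $y$ to $W$ stay in the necks.}
Let $\sigma:[0,l]\to\M_t$ be such a geodesic, of unit speed. Then $b-2q<l<b$. Put $e(s)=d_t(\sigma(s),\gamma(s))$. We claim that
\begin{equation}\label{e: follow}
e(s)\le10\rho(s)\quad\text{for }s\in[30h,l].
\end{equation}
This holds at $s=l$, since $e(l)<2q$. By continuity, it suffices to show that $e(s)\le20\rho(s)$ implies $e(s)\le10\rho(s)$. If $e(s)\le20\rho(s)$, then (N1) provides $s'$ with $d_t(\sigma(s),\gamma(s'))\le5\rho(s)$. We have $|s-s'|\le25\rho(s)$, so $s'>0$ by \eqref{e: slope}. The points $\sigma(s)$ and $\gamma(s')$ are therefore at distances $s$ and $s'$ from $y$. The triangle inequality gives $|s-s'|\le5\rho(s)$, and hence $e(s)\le10\rho(s)$.

For $s\le30h$ we have $e(s)\le2s\le60\rho(s)$. So by (N1) and \eqref{e: Ric}, $\Ric\ge-2$ along all of $\sigma$.

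\smallskip
\emph{Step 2: the necks open at a definite rate.}
Let $\Gamma$ be the set of initial unit vectors of the geodesics in Step 1, and let $J(v,s)\,dv\,ds$ be the volume element in polar coordinates at $y$. By Bishop's comparison theorem, $J(v,s)/\sinh^2s$ is non-increasing along each of these geodesics. Since they meet $W$ only at distances in $(b-2q,b)$,
\[
q^3\le\vol W\le2q\,\frac{\sinh^2A}{s^2}\int_\Gamma J(v,s)\,dv\qquad\text{for }0<s\le b-2q.
\]
The points $\exp_y(sv)$ with $v\in\Gamma$ and $s_0\le s\le s_0+\rho(s_0)$ are distinct, and they lie in $B_t(\gamma(s_0),12\rho(s_0))$ by \eqref{e: follow}. So (N2) gives
\[
10^4\rho(s_0)^3\ge\int_{s_0}^{s_0+\rho(s_0)}\!\!\int_\Gamma J(v,s)\,dv\,ds\ge\rho(s_0)\,\frac{q^2s_0^2}{2\sinh^2A}.
\]
Hence $\rho(s_0)\ge qs_0/(200\sinh A)$.

\smallskip
\emph{Step 3: conclusion.}
Put $r=\rho(s_0)/10$. By Step 2, \eqref{e: constants} and \eqref{e: slope}, we have $s_0<A_1r$ and $r\le s_0\le\bar r(A_1)\sqrt t$. In particular $y\in B_t(\gamma(s_0),A_1r)$. By (N3) we may apply (P3b) at $\gamma(s_0)$, and we obtain
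\[
h^{-2}=R(y)\le K_2(A_1)r^{-2}\le K_2(A_1)A_1^2s_0^{-2}.
\]
This contradicts the choice of $h$.
\end{proof}

\begin{cor}\label{c: spread}
Suppose some point $x\in M$ is controlled until $T$, and let $Z\subset M$ be compact. Then for large $i$ the set $Z$ survives until $T$ in $\M^i$, and $|\Rm|$ is bounded on $Z\times[0,T]$ independently of $i$. For each $\eta>0$, we have $\Ric\ge-\eta$ there for large $i$. In particular, every point of $M$ is controlled until $T$.
\end{cor}

\begin{proof}
We may assume $Z=\overline{B_g(x,D)}$ and $\eta\le1$. Take $\tau<T$ from Corollary \ref{c: short}, and put $A=e^TD+1$. Choose $K$ that bounds $R$ both on $Z\times[0,\tau]$ and as in Proposition \ref{p: bound}. By Lemma \ref{l: Ricci}, for large $i$ we have $\Ric\ge-\eta$ on $B_t(x,A)\cap\{R\le K\}$ for all $t\le T$.

As long as $Z$ survives and lies in $B_t(x,A)$, we therefore have $R\le K$, $\Ric\ge-\eta$ and $g(t)\le e^{2t}g$ on $Z$. The radial geodesics of $Z$ then have length at most $A-1$, so $Z$ cannot leave $B_t(x,A)$. Once $i>KT$, (P2) shows that it also survives every surgery. So these bounds hold until $T$, and \eqref{e: pinching} bounds $|\Rm|$ on $Z\times[\tau,T]$.
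\end{proof}

\begin{proof}[Proof of Theorem \ref{t: main}]
Suppose first that $M$ is orientable.

\emph{Construction of the flow.} For $k\in\mathbb N$, let $T_{i,k}$ be the supremum of all $t\in[0,k]$ such that $p$ survives until $t$ in $\M^i$ and $|\Rm|\le k^2$ on $B_s(p,1/k)$ for all $s\le t$, with $\sup\emptyset=0$. Pass to a subsequence along which $T_{i,k}$ converges for every $k$, and put
\[
T=\sup_k\lim_{i\to\infty}T_{i,k}.
\]
Then $p$ is controlled until every time less than $T$ and until no time greater than $T$. The same is true for any further subsequence. By Corollary \ref{c: short}, $T>0$.

By Corollary \ref{c: spread}, on each compact subset of $M\times[0,T)$ the flows $\M^i$ restrict, for large $i$, to smooth Ricci flows with initial metric $g$ and uniformly bounded curvature. Shi's local estimates, in the form that uses bounds on the initial derivatives \cite[Theorem 3.29]{MT}, control all derivatives of the curvature up to $t=0$. By the Arzel\`a--Ascoli theorem, a subsequence converges in $C^\infty_{\rm loc}(M\times[0,T))$ to a Ricci flow $g(t)$ with $g(0)=g$. It has $\Ric\ge0$ by Corollary \ref{c: spread}.

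\emph{Blow-up at every point.} Suppose $T<\infty$, and that $R_{g(t)}(x)\le Q$ on $[0,T)$ for some $x\in M$. For large $i$, let $t_i\le T+1$ be the largest time until which $x$ survives in $\M^i$ with $R(x,\cdot)\le Q+2$. It exists by (P2). Lemma \ref{l: worldline} gives $r>0$, independent of $i$, such that $|\Rm|\le r^{-2}$ on $B_t(x,r)$ for $t\le t_i$. By (D3) and Shi's estimates, $|\partial_tR(x,t)|\le H$ for $t\in[T/2,t_i]$, with $H\ge1$ independent of $i$.

Fix $T'\in(T/2,T)$ with $T'+1/H>T$. For large $i$, the convergence gives $R(x,\cdot)\le Q+1$ on $[0,T']$ in $\M^i$, and hence $t_i\ge T'+1/H$. So $x$ is controlled until a time greater than $T$. By Corollary \ref{c: spread} so is $p$, a contradiction.

\emph{The non-orientable case.} Here the universal cover of $M$ splits isometrically as $\Sigma\times\mathbb R$, where $\Sigma$ is a complete simply connected surface of non-negative curvature. For non-compact $M$ this is Liu's theorem \cite[Theorem 2]{Liu}: a complete non-compact 3-manifold with $\Ric\ge0$ is diffeomorphic to $\mathbb R^3$ unless its universal cover splits. For compact $M$, the equalities $\chi(M)=b_3(M)=0$ give $b_1(M)>0$, and the Cheeger--Gromoll theorem \cite{CG} applies.

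If $\Sigma$ is flat, take the static flow. Otherwise the $\mathbb R$-factor is the only parallel line field, so the deck transformations preserve the splitting. If $\Sigma$ is compact, its Ricci flow $h(t)$ has positive curvature for $t>0$ and shrinks to a round point \cite{Ham88}. If $\Sigma$ is non-compact, it has infinite area \cite{Yau}, and so it has a complete Ricci flow $h(t)$ on $[0,\infty)$ by \cite{GT}. This flow is unique \cite{Top15} and has non-negative curvature \cite[Corollary 2.3]{Chen}. In both cases, uniqueness makes $h(t)$ invariant under the isometries of $\Sigma$. Hence $h(t)+dz^2$ descends to a Ricci flow on $M$ with all the required properties.
\end{proof}

\end{document}
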